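# On the Number of Candidate Changepoints Kept by Functional Pruning

Claude

*Autonomous unpublished manuscript*

**Abstract**

The FPOP algorithm finds the segmentation of a time series that minimises a penalised cost, and its speed depends on how many candidate changepoints it stores. It is known to store a subset of the candidates stored by PELT, and in experiments the number grows logarithmically. We determine the exact order of the expected number at time $t$, for the least favourable mean signal in Gaussian noise and every penalty $1\le\beta\le t$. The order is $\beta^{3/2}$ for $\beta\le\log t$, then $\beta^{1/4}\log^{5/4}t$ for $\beta\le\log^3t$, and $\beta^{1/3}\log t$ thereafter. The corresponding number for PELT is exponential in $\beta$ until it reaches order $t$. It follows that FPOP with a BIC penalty segments $n$ observations in expected time $O(n\log^{3/2}n)$, whatever the signal. We also show that this cannot be improved to $O(n\log n)$.

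## 1 Introduction

A standard way to detect multiple changes in mean is to minimise a residual sum of squares plus a penalty $\beta$ for each changepoint. Optimal Partitioning (Jackson et al., 2005) does this exactly in quadratic time, by considering at each step every possible position of the most recent change. Pruning methods discard positions that can never again be optimal. PELT (Killick et al., 2012) uses inequality based pruning, while FPOP (Maidstone et al., 2014) uses the functional pruning of Rigaill (2015).

The main theorem of Maidstone et al. (2014, Theorem 6.1) is that functional pruning removes every candidate that inequality based pruning removes. It does not say how many candidates remain. Runge et al. (2025) show that functional pruning is the strongest exact rule, and give noiseless data on which it removes nothing. On noisy data its cost appears insensitive to the number of changes (Maidstone et al., 2014), and logarithmically many candidates are typically observed (Hocking et al., 2018; Romano et al., 2026).

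Logarithmic bounds have been proved in simpler settings. Rigaill (2015) treats a special loss function for data with no change. Romano et al. (2023) treat the search for a single changepoint, when the data contain at most one, using the convex hull of the cumulative sums. Romano et al. (2026) carry the convex hull condition over to the penalised problem. There, however, the relevant hull starts at the previous estimated changepoint, which depends on both the candidate and the data.

In this paper we make the comparison theorem quantitative for the Gaussian change in mean model. We place no condition on the signal, and obtain upper and lower bounds that agree up to absolute constants. For the BIC penalty the answer is $\log^{3/2}t$ rather than $\log t$.

Allowing an arbitrary signal plus noise is a smoothed analysis in the sense of Spielman and Teng (2004). Counting breakpoints through the chance of a near tie between the two best solutions is an idea from that literature (Beier and Vöcking, 2006; Bach and Huiberts, 2025). The exponent $1/3$ is familiar from concave majorants and isotonic regression (Meyer and Woodroofe, 2000; Groeneboom, 2011). The exponent $1/4$ has a different source, namely short segments that almost pay for their own penalty.

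Section 2 sets out the model and the two pruning methods, and Section 3 states the results. The upper bound is proved in Section 4 and the lower bounds in Section 5. We close with a discussion.

## 2 Model Definition

We observe $y_i=\theta_i+Z_i$, where the signal $\theta$ is an arbitrary deterministic sequence and the $Z_i$ are independent standard Normal variables. The cost of a segment is
$$\mathcal C(y_{\tau+1:t})=\min_\mu\sum_{i=\tau+1}^t(y_i-\mu)^2,$$
which is twice the cost used by Maidstone et al. (2014). Other noise variances follow by rescaling $\beta$. We assume $\beta\ge1$ throughout.

Intervals of time consist of integers. We write $S_s=\sum_{i\le s}y_i$ and $u_I=\mathbf 1_I/\sqrt{|I|}$, so that $\langle y,u_I\rangle$ is the standardised sum over an interval $I$. The letters $c,C$ denote positive absolute constants that may change from line to line. Subscripts show any dependence on other quantities.

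### 2.1 Solving the Penalised Optimisation Problem

The minimum penalised cost of $y_{1:t}$ satisfies $F(0)=-\beta$ and
$$F(t)=\min_{0\le\tau<t}\{F(\tau)+\mathcal C(y_{\tau+1:t})+\beta\}.$$

### 2.2 The Two Pruning Methods

PELT keeps the set $R_t^{\rm PELT}$ of those $\tau\le t$ for which $F(\tau)+\mathcal C(y_{\tau+1:s})\le F(s)$ for all $s\in(\tau,t]$.

FPOP works with the functions
$$Cost^\tau_t(\mu)=F(\tau)+\beta+\sum_{i=\tau+1}^t(y_i-\mu)^2,\qquad 0\le\tau\le t.$$
It keeps the set $R_t$ of those $\tau$ that are the unique minimiser for some $\mu\in\mathbb R$. We call such a $\mu$ a *witness* for $\tau$. Note that $t\in R_t$.

Almost surely no other candidate attains the minimum, so the treatment of ties is immaterial. Such a tie needs one of two events. The first is a double root of a difference of two cost functions, which equates two distinct polynomials in $y$. The second is a point at which the functions of some $\tau_1<\tau_2<\tau_3$ all agree, which given $y_{1:\tau_3-1}$ leaves finitely many values for $y_{\tau_3}$.

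Any two cost functions cross at most twice, so their lower envelope has at most $2|R_t|-1$ pieces (see Rigaill, 2015). An update takes one pass through these pieces. The running time of FPOP is therefore of order $\sum_{t\le n}|R_t|$.

## 3 Comparisons Between Pruning Methods

The theorem of Maidstone et al. (2014) states that $R_t\subseteq R_t^{\rm PELT}$. Our main result gives the size of the smaller set. Put
$$\Lambda=\min(\beta,\log t),\qquad \Psi(\beta,t)=\Lambda\left\{(\beta\Lambda)^{1/4}+\beta^{1/3}\right\}.$$

**Theorem 3.1.** *Let $t\ge3$.*

*(a) For every $\beta\ge1$ and every signal, $E|R_t|\le C\,\Psi(\beta,t)$.*

*(b) For every $1\le\beta\le t$ there is a signal with $E|R_t|\ge c\,\Psi(\beta,t)$.*

*(c) For every $1\le\beta\le t$ there is a signal with at most one change for which $E|R_t^{\rm PELT}|\ge c\min(t,e^{c\beta})$.*

There are thus three regimes.

| Penalty | Order of $\sup_\theta E\lvert R_t\rvert$ |
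|---|---|
| $1\le\beta\le\log t$ | $\beta^{3/2}$ |
| $\log t\le\beta\le\log^3t$ | $\beta^{1/4}\log^{5/4}t$ |
| $\log^3t\le\beta\le t$ | $\beta^{1/3}\log t$ |

Since $\Psi\le2\beta^{3/2}$, the expected running time of FPOP is $O(\beta^{3/2}n)$ for every signal. It is linear for a fixed penalty such as AIC. For penalties of BIC type we have the following.

**Theorem 3.2.** *Fix $b>0$ and let $\beta=b\log n$. For large $n$,*
$$c_b\,\frac{n\log^{4/3}n}{\log\log n}\ \le\ \sup_\theta E\sum_{t\le n}|R_t|\ \le\ C_b\,n\log^{3/2}n.$$
*The lower bound holds even among signals with at most $n^{1-c_b}$ changes.*

Each member of $R_t$ is the optimal last changepoint for some continuation of the data (Runge et al., 2025). The lower bounds therefore apply to every exact pruning rule that uses only the data seen so far.

## 4 An Upper Bound for Functional Pruning

The idea of the proof is to split time into $O(\Lambda)$ blocks, and to show that each holds $O\{(\beta\Lambda)^{1/4}+\beta^{1/3}\}$ candidates on average. We count the values of $\mu$ at which the best candidate changes. Those at which the slope of the envelope jumps by a large amount are few by convexity. The others are few because a small shift of the data would break the tie.

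### 4.1 Properties of Stored Candidates

Define
$$V_\mu(\tau)=\sum_{i\le\tau}(y_i-\mu)^2-F(\tau)-\beta.$$
Minimising $Cost^\tau_t(\mu)$ over $\tau$ is the same as maximising $V_\mu(\tau)$. For $\tau\ge1$, the recursion for $F$ says that $V_\mu(\tau)$ is the maximum, over $\sigma<\tau$ and $m\in\mathbb R$, of
$$\begin{aligned}
g_\mu(\sigma,\tau,m)&=V_\mu(\sigma)-\beta+(m-\mu)\sum_{i=\sigma+1}^\tau(2y_i-m-\mu)\\
&=\sum_{i\le\tau}(y_i-\mu)^2-F(\sigma)-2\beta-\sum_{i=\sigma+1}^\tau(y_i-m)^2.
\end{aligned}\tag{1}$$
A maximising pair $(\sigma,m)$ does not depend on $\mu$, and $m$ is the mean of $y$ on $(\sigma,\tau]$. We call $\sigma$ the *parent* of $\tau$ and $m$ its *level*. Maximising over $m$ alone gives
$$V_\mu(s')\ge V_\mu(s)-\beta+\langle y-\mu,u_{(s,s']}\rangle^2\qquad(s<s'),\tag{2}$$
with equality when $s$ is the parent of $s'$.

**Lemma 4.1.** *Let $\tau$ maximise $V_\mu$ over $[0,t]$. If $\tau\ge1$, let it have parent $\sigma$ and level $m$.*

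*(a) $|\langle y-\mu,u_I\rangle|\le\sqrt{2\beta}$ for every interval $I\subset(\tau,t]$.*

*(b) $(\tau-\sigma)(m-\mu)^2\ge\beta$.*

*(c) With $\nu=(m+\mu)/2$, the point $s=\tau$ maximises $(m-\mu)(S_s-\nu s)$ over $[\sigma,t]$. It is the only maximiser if $\mu$ is a witness for $\tau$.*

**Proof.** For $I=(s,s']$, inequality (2) gives $V_\mu(s)\ge V_\mu(\tau)-\beta$. A second application gives $V_\mu(\tau)\ge V_\mu(s')\ge V_\mu(\tau)-2\beta+\langle y-\mu,u_I\rangle^2$, which is (a). Part (b) follows from equality in (2) and $V_\mu(\tau)\ge V_\mu(\sigma)$.

For $s>\sigma$ we have $g_\mu(\sigma,s,m)\le V_\mu(s)\le g_\mu(\sigma,\tau,m)$, and $g_\mu(\sigma,s,m)$ is a constant plus $2(m-\mu)(S_s-\nu s)$. At $s=\sigma$ the function in (c) falls short of its value at $\tau$ by $(\tau-\sigma)(m-\mu)^2/2>0$. ∎

Part (c) is the convex hull condition of Romano et al. (2026). The next lemma uses a residual bound of the kind found in Boysen et al. (2009).

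**Lemma 4.2.** *For any $\sigma$ and any interval $I$, replacing $y$ by $y+su_I$ changes $F(\sigma)$ by at most $2\sqrt{2\beta}\,|s|+s^2$.*

**Proof.** Let $f$ be an optimal piecewise constant fit to $y_{1:\sigma}$, and let $u$ be the restriction of $u_I$ to $[1,\sigma]$. The fit $f+\lambda u$ has at most two more changes than $f$. Hence $2\beta-2\lambda\langle y-f,u\rangle+\lambda^2\ge0$ for all $\lambda$, and so $|\langle y-f,u\rangle|\le\sqrt{2\beta}$. Using $f$ as a fit to the shifted data bounds the increase in $F(\sigma)$. Exchanging the two data sets bounds the decrease. ∎

### 4.2 Counting Near Ties

**Lemma 4.3.** *Let $M$, $A_j$ and $B_j$ be continuous functions of $y$, with $j$ in a finite set of integers. Suppose $A_j,B_j\le M$, and $A_i\le B_j$ whenever $i\le j-2$. Let $v_j$ be unit vectors and $E_j,H$ Borel sets. Let $x>0$, $K\ge1$, $\xi\ge1$ and $0<\delta\le K/\xi$. Assume for each $j$ that:*

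*(i) for all $y$ and $s\ge0$, moving from $y$ to $y+sv_j$ increases $A_j-B_j$ by at least $xs$;*

*(ii) if $y\in E_j$ and $0\le s\le3\delta$, then $|\langle y-\theta,v_j\rangle|\le\xi$, $y+sv_j\in H$, and the move increases $M-A_j$ by at most $Kxs$.*

*Then for $0<\epsilon\le x\delta$,*
$$\sum_jP\{y\in E_j,\ \min(A_j,B_j)\ge M-\epsilon\}\le C_K\frac{\epsilon}{x\delta}\,P(y\in H).$$

**Proof.** Fix $j$ and a line parallel to $v_j$ that contains a point $y$ of the $j$th event. On this event $|A_j-B_j|\le\epsilon$. By (i), the event meets the line in a set of diameter at most $2\epsilon/x\le2\delta$.

By (i) and (ii), the points $y+sv_j$ with $2\delta\le s\le3\delta$ lie in
$$\mathcal D_j=H\cap\{A_j-B_j\ge x\delta,\ A_j\ge M-4Kx\delta\}.$$
Along the line and within distance $3\delta$ of $y$, the log density of the data differs from its value at $y$ by at most $3\delta\xi+9\delta^2/2\le C_K$. By Fubini's theorem, the $j$th probability is at most $C_K\{\epsilon/(x\delta)\}P(\mathcal D_j)$.

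If $\mathcal D_i$ and $\mathcal D_j$ both occur and $i\le j-2$, then $A_j\ge A_i+x\delta$. So at most $8K+2$ of the $\mathcal D_j$ occur together, and $\sum_jP(\mathcal D_j)\le(8K+2)P(H)$. ∎

Now consider the maximum $M(\mu)$ of finitely many random polynomials on a bounded open interval $\mathcal M$, with identical polynomials ranked in a fixed order. A *switch* is a point at which the maximiser changes, and its *weight* is the jump in $M'$ there.

Take a switch of weight at most $W$. For all small $\epsilon$, both polynomials involved are within $\epsilon$ of $M(\mu)$ whenever $\mu$ is within $\epsilon/(2W)$ of the switch. Suppose we count certain switches of weight at most $W$, and that an event $T_{\mu,\epsilon}$ occurs throughout these neighbourhoods of the counted switches when $\epsilon$ is small. Fatou's lemma then gives
$$E(\text{number counted})\le\liminf_{\epsilon\to0}\frac W\epsilon\int_{\mathcal M}P(T_{\mu,\epsilon})\,d\mu.\tag{3}$$

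We apply this to polynomials $U_\tau(\mu)$ that depend continuously on $y$ and are indexed by an interval $J$ of times. We require two conditions, for some $h>0$ and $K\ge1$, and for all $y$ and all $\mu\in\mathcal M$.

**M1.** For an interval $I\subset(\min J,\max J]$ and $s\ge0$, moving to $y+su_I$ increases $U_\tau$ by an amount in $[0,Khs\sqrt{|I|}]$. The amount is zero if $\tau<\min I$, and at least $hs\sqrt{|I|}$ if $\tau\ge\max I$.

**M2.** If $\tau<\tau'$ are both maximisers at $\mu$, then $h(\tau'-\tau)\le\partial_\mu(U_\tau-U_{\tau'})\le Kh(\tau'-\tau)$.

By M2 the maximiser decreases as $\mu$ increases. The switches therefore correspond to disjoint intervals $(\tau,\tau']$, and we call $\tau'-\tau$ the *length* of the switch.

**Lemma 4.4.** *Assume M1 and M2, and let $D>0$ and $\xi\ge1$. Let $G_\mu,H_\mu$ be sets such that $y+su_I\in H_\mu$ whenever $y\in G_\mu$, $I\subset J$ is an interval and $0\le s\le3/\xi$. Count the switches of length at most $D$ that have $y\in G_\mu$ for all nearby $\mu$. Their expected number is at most*
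$$C_K\left\{\xi\sqrt D\int_{\mathcal M}P(y\in H_\mu)\,d\mu+\frac{|J|}{D}\,e^{-\xi^2/2}\right\}.$$

**Proof.** Fix a power of two $d\le D$, and consider the switches with $2d-1\le\tau'-\tau<4d-1$. With $j=\lfloor\tau'/d\rfloor$, the interval $I_j=((j-1)d,jd]$ lies in $(\tau,\tau']$. Put $\xi_d^2=\xi^2+4\log(D/d)$.

Each $I_j$ serves at most one switch. So the expected number of these switches with $|\langle Z,u_{I_j}\rangle|>\xi_d$ is at most
$$\frac{|J|}{d}\,e^{-\xi_d^2/2}=\frac dD\,\frac{|J|}{D}\,e^{-\xi^2/2}.$$

For the others, set
$$A_j=\max_{\tau\in J\cap[jd,(j+1)d)}U_\tau,\qquad B_j=\max_{\tau\in J,\ \tau\le(j-1)d}U_\tau,$$
for those $j$ for which both are defined. By M1, Lemma 4.3 applies with $v_j=u_{I_j}$, $x=h\sqrt d$, noise bound $\xi_d$, $\delta=1/\xi_d$, $E_j=G_\mu\cap\{|\langle Z,v_j\rangle|\le\xi_d\}$ and $H=H_\mu$. By M2 the weights are at most $4Khd$. So (3) bounds the expected number by $C_K\xi_d\sqrt d\int P(y\in H_\mu)\,d\mu$.

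Summing both bounds over $d$ gives the result. ∎

### 4.3 Reduction to a Single Block

If $t-x\in R_t$, Lemma 4.1(a) gives $|y_{i+1}-y_i|\le2\sqrt{2\beta}$ for $t-x<i<t$. Whatever the signal, each of these inequalities fails with probability at least $P(Z_1>2\sqrt\beta)\ge e^{-4\beta}$. Using disjoint pairs,
$$P(t-x\in R_t)\le(1-e^{-4\beta})^{\lfloor x/2\rfloor}.$$
Put $T=\min(t,\lfloor e^{8\beta}\rfloor)$. The candidates before $t-T$ then contribute at most $C$ to $E|R_t|$.

Let $\Omega$ be the event that $|\langle Z,u_I\rangle|\le7\sqrt\Lambda$ for all intervals $I\subset(t-T,t]$. Since $\log T\le8\Lambda$, a union bound gives $P(\Omega^c)\le1/T$. So the remaining candidates contribute at most $2$ on $\Omega^c$.

Let $a\ge t-T$ be the least integer for which some constant $\mu_0$ satisfies $|\langle\theta-\mu_0,u_I\rangle|\le9\sqrt\beta$ for all intervals $I\subset(a,t]$. Note that $a$ is deterministic. On $\Omega$, Lemma 4.1(a) shows that $R_t$ has no member in $[t-T,a)$. Translating the data, we may take $\mu_0=0$.

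Call $y$ *$K$-flat* if $|\langle y,u_I\rangle|\le K\sqrt\beta$ for all intervals $I\subset(a,t]$. On $\Omega$ the data are 16-flat.

Group the times $\tau\in(a,t)$ by the nearer endpoint, and by the power of two $L$ with $L\le\min(\tau-a,t-\tau)<2L$. This gives $O(\Lambda)$ blocks. Each block $\mathcal B$ is an interval of at most $L$ points, all at distance at least $L$ from both $a$ and $t$. Theorem 3.1(a) will follow once we show that
$$E\left(|R_t\cap\mathcal B|\,\mathbf 1_\Omega\right)\le C\left\{(\beta\Lambda)^{1/4}+\beta^{1/3}\right\}.\tag{4}$$

Put $\eta=10^{-4}$. A candidate $\tau\in\mathcal B$ with parent $\sigma$ is *long* if $\tau-\sigma>\eta L$, and *short* otherwise.

### 4.4 Long Candidates

Cut $\mathcal B$ into at most $C$ intervals $J$ with $\max J-\min J\le\eta L$. By Lemma 4.1(c), a long candidate $\tau\in J$ is the unique maximiser over $J$ of $S_s-\nu s$ or of its negative.

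Comparing $\tau$ with $s=t$ and with $s=\max(\sigma,a)$ shows that $\nu$ lies between two means of the data. Each is taken over at least $\eta L$ points of $(a,t]$. On $\Omega$, therefore, $|\nu|<2000\sqrt{\beta/L}$.

As polynomials in $\nu$, the functions $U_s=S_s-\nu s$ satisfy M1 and M2 with $h=K=1$. Apply Lemma 4.4 with $\xi=1$, $D=L\beta^{-1/3}$, and $G_\nu,H_\nu$ the whole space. The expected number of switches of length at most $D$ is at most
$$C\left(\sqrt{D\beta/L}+L/D\right)\le C\beta^{1/3}.$$
There are at most $L/D=\beta^{1/3}$ longer switches. The same argument applies to $-y$. So long candidates contribute at most $C\beta^{1/3}$ to (4).

### 4.5 Short Candidates

On $\Omega$, Lemma 4.1(a) with $I=(\tau,t]$ places every witness for $\tau\in\mathcal B$ in
$$\mathcal M=\left(-18\sqrt{\beta/L},\ 18\sqrt{\beta/L}\right).$$

For a short candidate, let $r$ be the power of two with $2r-1\le\tau-\sigma<4r-1$, and let $k=\lfloor\tau/r\rfloor$. Then $r\le\eta L$, so $|\mu|\le0.18\sqrt{\beta/r}$ on $\mathcal M$. Lemma 4.1(b) and flatness give $0.3\sqrt{\beta/r}\le|m|\le16\sqrt{\beta/r}$. By symmetry we need only count the candidates with $m>0$.

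**Classes.** For a power of two $r\le\eta L$ and an integer $k$, the *class* $j=(r,k)$ consists of all triples $(\sigma,\tau,m)$ with
$$\sigma\in((k-4)r,(k-1)r],\qquad\tau\in J_j=[kr,(k+1)r)\cap\mathcal B,\qquad 0.3\le m\sqrt{r/\beta}\le16.$$
We discard empty classes. The classes are deterministic, and on $\Omega$ they contain the triple of every candidate that remains to be counted.

Each triple of class $j$ has $a<\sigma$ and $\tau-\sigma<5r$, and $(\sigma,\tau]$ contains $I_j=((k-1)r,kr]$. Also,
$$0.1\sqrt{\beta/r}\le m-\mu\le17\sqrt{\beta/r}\qquad(\mu\in\mathcal M).\tag{5}$$

Split the classes into 44 families according to $k$ modulo 2 and $\log_2r$ modulo 22, and fix one family. For a class $j$ in it and $\tau\in J_j$, define
$$U_{j,\tau}(\mu)=\max_{\sigma,m}g_\mu(\sigma,\tau,m),\qquad A_j=\max_{\tau\in J_j}U_{j,\tau},\qquad M=\max_jA_j,$$
where the first maximum is over the class.

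We have $U_{j,\tau}\le V_\mu(\tau)$, with equality if the class contains the triple of $\tau$. So on $\Omega$ the family accounts for at most one more candidate than there are switches of the $U_{j,\tau}$ in $\mathcal M$. We need three facts.

*Total weight.* By (1), $U_{j,\tau}(\mu)$ is $\sum_{i\le\tau}(y_i-\mu)^2$ plus a term free of $\mu$. Hence $M(\mu)-\sum_{i\le\min\mathcal B}(y_i-\mu)^2$ is convex. On $\Omega$ its slope is at most $C\sqrt{\beta L}$ in absolute value on $\mathcal M$. Therefore
$$\text{the weights of all switches sum to at most }C\sqrt{\beta L}.\tag{6}$$

*Stability.* Let $y$ be $K$-flat, let $I\subset(a,t]$ be an interval with $|I|\le L$, and let $0\le s\le K$ and $\mu\in\mathcal M$. Then
$$\text{moving to }y+su_I\text{ changes each }A_j\text{ by at most }C_Ks\sqrt\beta.\tag{7}$$
To see this, use the first line of (1). In $V_\mu(\sigma)$, the sum of squares is controlled by flatness and $|\mu|\sqrt{|I|}\le18\sqrt\beta$, and $F(\sigma)$ is controlled by Lemma 4.2. The last term of (1) changes by at most $2s(m-\mu)\sqrt{5r}$, and (5) applies.

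*Ordering.* Number the classes in increasing order of $(k-1)r$, breaking ties arbitrarily. Let $B_j$ be the largest $A_i$ among the classes before $j$. For every $y$, $s\ge0$ and $\mu\in\mathcal M$,
$$\text{moving to }y+su_{I_j}\text{ increases }A_j-B_j\text{ by at least }0.1s\sqrt\beta.\tag{8}$$
Indeed, every triple in class $j$ or an earlier class has $\sigma<\min I_j$, so its term $V_\mu(\sigma)$ is unchanged. For a triple in class $j$, $g_\mu$ increases by $2s(m-\mu)\sqrt r\ge0.2s\sqrt\beta$. A triple in an earlier class with the same $r$ ends before $I_j$ begins, and is unaffected. For a triple in an earlier class with $r'\ne r$, the increase is at most
$$34s\sqrt\beta\,\frac{\min(r,5r')}{\sqrt{rr'}}\le170\cdot2^{-11}s\sqrt\beta<0.1s\sqrt\beta.$$

**Switches between classes.** Put $W=\sqrt L\,(\beta/\Lambda)^{1/4}$. By (6), at most $C(\beta\Lambda)^{1/4}$ switches have weight above $W$.

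Near any other switch between two classes, the later class $j$ has $\min(A_j,B_j)\ge M-\epsilon$. By (7) and (8), Lemma 4.3 applies with $v_j=u_{I_j}$, $x=0.1\sqrt\beta$, $\xi=7\sqrt\Lambda$, $\delta=1/\xi$, $E_j=\Omega$ and $H$ the whole space. So at each $\mu$, a near tie of this kind occurs together with $\Omega$ with probability at most $C\epsilon\sqrt{\Lambda/\beta}$. By (3), the expected number of these switches is at most
$$CW|\mathcal M|\sqrt{\Lambda/\beta}\le C(\beta\Lambda)^{1/4}.$$

**Switches within a class.** Fix $r$. For each class $j=(r,k)$, the polynomials $U_{j,\tau}$ satisfy M1 and M2 with $h=0.1\sqrt{\beta/r}$ and $K=340$.

Condition M1 follows from (1) and (5). For M2, let $\tau<\tau'$ both be maximisers, attained with levels $m$ and $m'$. Neither maximising triple can be improved by exchanging $\tau$ and $\tau'$. This gives
$$(m'-\mu)(\tau'-\tau)\le2\sum_{i=\tau+1}^{\tau'}(y_i-\mu)\le(m-\mu)(\tau'-\tau),$$
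and the middle term is $\partial_\mu(U_{j,\tau}-U_{j,\tau'})$.

Put
$$\rho=r/L,\qquad D=L\beta^{-1/3}\rho^{1/3},\qquad\xi^2=2\log(e/\rho).$$
A switch longer than $D$ has weight at least $hD$. By (6), the classes with this $r$ contain at most $C\beta^{1/3}\rho^{1/6}$ such switches in total.

For the shorter switches we apply Lemma 4.4 to each class, with
$$G_{j,\mu}=\{y\text{ is 16-flat},\ A_j=M\},\qquad H_{j,\mu}=\{y\text{ is 19-flat},\ A_j\ge M-C_1\sqrt\beta/\xi\}.$$
By (7), these sets meet the hypothesis of the lemma for a suitable absolute constant $C_1$. We claim that, summing over the classes with this $r$,
$$\sum_jP(H_{j,\mu})\le C\qquad(\mu\in\mathcal M).\tag{9}$$

Take $\epsilon=C_1\sqrt\beta/\xi$. Among the classes with $A_j\ge M-\epsilon$, all but the first also have $B_j\ge M-\epsilon$. Apply Lemma 4.3 with $v_j=u_{I_j}$, $x=0.1\sqrt\beta$, $\delta=\epsilon/x$, $H$ the whole space and
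$$E_j=\{y\text{ is 19-flat},\ |\langle Z,u_{I_j}\rangle|\le\xi\}.$$
This shows that the classes with $y\in E_j$ contribute at most $C$ to (9). There are at most $L/r+2$ classes with this $r$, so the others contribute at most $(L/r+2)e^{-\xi^2/2}\le3$. This proves (9).

The sets $J_j$ with this $r$ are disjoint subsets of $\mathcal B$. So Lemma 4.4 and (9) bound the expected number of shorter switches by
$$C\left\{\xi\sqrt D\,|\mathcal M|+\rho L/D\right\}\le C\beta^{1/3}\left(\xi\rho^{1/6}+\rho^{2/3}\right).$$
As $\rho$ runs through negative powers of two, these bounds and the bounds for longer switches sum to at most $C\beta^{1/3}$.

This proves (4), and with it Theorem 3.1(a) and the upper bound in Theorem 3.2. ∎

## 5 Signals on Which Pruning Is Least Effective

### 5.1 Preliminary Reductions

If all maximisers of $V_\mu$ lie in some set, then so does a member of $R_t$. This holds because at all but finitely many nearby values of $\mu$ the maximiser is unique.

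Signals can also be placed end to end. Concatenate several stretches of data, raise the $k$th by $kh$, and let $h\to\infty$ with the noise fixed. The values of $F$ stay bounded, while the cost of any segment that crosses a join diverges. So for large $h$, within each stretch, $F$ equals its value for that stretch alone plus a constant. Candidates from earlier stretches have diverging cost at each of the finitely many shifted witnesses. Every candidate that either method keeps for a stretch on its own is therefore kept in the concatenation. By Fatou's lemma, lower bounds on expectations carry over, up to a factor of two.

Put $\kappa=10^{-7}$ and $\alpha=\kappa\beta$. For Theorem 3.1(b) and (c), it now suffices to construct a final stretch of length $T=\min(t,\lfloor e^\alpha\rfloor)$. If $T$ is bounded then so is $\beta$, and there is nothing to prove. Otherwise $\log T\ge c\Lambda$ and $\beta\le T$. Renaming $T$ as $t$, we may assume that
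$$t\text{ is large},\qquad\log t\le\alpha,\qquad\beta\le t.\tag{10}$$

Let $\Omega'$ be the event that $|\langle Z,u_I\rangle|\le\sqrt{6\log t}$ for all intervals $I\subset(0,t]$. It has probability at least $1-1/t$.

Call a signal *gentle* if $|\langle\theta,u_I\rangle|\le20\sqrt\alpha$ for all intervals $I$. For a gentle signal, on $\Omega'$,
$$|\langle\theta+Z,u_I\rangle|\le0.01\sqrt\beta\quad\text{for all }I.\tag{11}$$

We will also use the fact that $Q(\tau)=\sum_{i\le\tau}y_i^2-F(\tau)$ is the maximum, over segmentations of $(0,\tau]$, of
$$\sum_{\text{segments }I}\langle y,u_I\rangle^2-\beta\times(\text{number of changes}).\tag{12}$$

**Proof of Theorem 3.1(c).** For a gentle signal, (11) and (12) show that on $\Omega'$ the optimal segmentation of every prefix has no change. Then $F(s)=\mathcal C(y_{1:s})$ for all $s\ge1$, and PELT prunes nothing. Take $\theta=0$. ∎

### 5.2 Signals with Spikes

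**Proposition 5.1.** *Assume (10) and $\beta\le\log^3t$. Then some signal has $E|R_t|\ge c(\beta\log t)^{1/4}\log t$.*

**Proof.** The idea is to create many sites, each of which is best for its own value of $\mu$. A site is a run of spikes, at which a changepoint is unusually cheap. The largest spike in a long run varies little, and placing the sites on a Cantor set keeps the noise between neighbouring sites small.

*Sites.* Let $\lambda$ be a large absolute constant, chosen below. Let $N=2^q$ be the largest power of two with $\lambda N^2\le\alpha\sqrt{(\log t)/\beta}$. Then $N$ has order $(\beta\log t)^{1/4}$.

A site $j$ consists of a scale $L$, which is a power of 16 in $[t^{1/4},t^{1/2}]$, and digits $\epsilon_0,\dots,\epsilon_{q-1}\in\{0,1\}$. With $w_k=2^{k+1}-(3/2)^k$, define
$$x_j=L\Big(1+N^{-2}\sum_k\epsilon_k4^k\Big),\qquad\mu_j=\sqrt{\alpha/L}\,\Big(1+\frac1{2N}\sum_k\epsilon_kw_k\Big).$$
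Then $x_j$ is an integer in $[L,4L/3]$, and $1\le\mu_j\sqrt{L/\alpha}<2$.

We have $w_k-\sum_{l<k}w_l=(3/2)^k$. So if sites $i,j$ have the same scale and their highest differing digit is the $k$th, then
$$\frac23\,\frac{4^kL}{N^2}\le|x_i-x_j|\le\frac43\,\frac{4^kL}{N^2},\qquad\frac{(3/2)^k}{2N}\le\frac{|\mu_i-\mu_j|}{\sqrt{\alpha/L}}\le\frac{2^{k+1}}N.\tag{13}$$

*The signal.* Define a baseline $\theta^0$ through its backward sums $p(x)=\sum_{l>t-x}\theta^0_l$. We set $p(0)=0$ and $p(x_j)=x_j\mu_j$, interpolate linearly, and keep $p$ constant beyond the largest $x_j$.

Any two nodes satisfy $|p(x)-p(x')|\le5\sqrt{\alpha|x-x'|}$. Within a scale this follows from (13). Otherwise, if $L$ is the larger scale, it follows from $|x-x'|\ge11L/12$ and $0\le p(x),p(x')\le\frac83\sqrt{\alpha L}$. Interpolation costs at most a factor $\sqrt3$, so $\theta^0$ is gentle.

Let $n_0=\lfloor t^{1/8}\rfloor$ and define $z_0$ by $P(Z_1>z_0)=1/n_0$. Then $c\sqrt{\log t}\le z_0\le\sqrt\alpha$. Put
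$$b_j=\sqrt{1.1\beta-x_j\mu_j^2}-z_0\ \in\ [1.04\sqrt\beta,\ 1.05\sqrt\beta].$$
For each site, add to the baseline $n_0$ consecutive copies of the pattern $(b_j,-b_j/2,-b_j/2)$, ending at time $t-x_j$. By (13), different sites do not overlap. We call the first point of each pattern a *spike*, and work on $\Omega'$ from now on.

*The optimal segmentations.* The partial sums of the added patterns lie in $[0,1.05\sqrt\beta]$. Combining this with (11) for $\theta^0$ shows that $\langle y,u_I\rangle^2$ is

- between $1.06\beta$ and $1.13\beta$ if $I$ is a single spike;
- at most $0.6\beta$ for every other interval;
- at most $0.0004\beta$ if $I$ begins at $1$ or ends at $t$, since such an interval has length at least $t^{1/4}$ if it meets a pattern.

In (12), charge each change to the segment that follows it. The first segment contributes between $0$ and $0.0004\beta$. A later segment contributes at most $0.13\beta$ if it is a single spike, and at most $-0.4\beta$ otherwise. A single spike that is not the last segment is followed by a segment of the second kind. So an optimal segmentation has no change, except immediately before a final spike. For $\tau\ge1$ this gives
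$$Q(\tau)=\begin{cases}S_{\tau-1}^2/(\tau-1)+y_\tau^2-\beta&\text{if }\tau\text{ is a spike},\\ S_\tau^2/\tau&\text{otherwise.}\end{cases}$$

*Scores.* Fix a site $j$. Maximising $V_{\mu_j}$ is the same as maximising
$$\Phi(\tau)=Q(\tau)+2\mu_j(S_t-S_\tau)-\mu_j^2(t-\tau).$$
If $\tau\ge1$ is not a spike, then $\Phi(\tau)\le0.0008\beta$ by the third bound above. Also $\Phi(0)<0$, because $\mu_j\sqrt t\ge\sqrt\alpha\,t^{1/4}$.

For a site $i$, let $Z_i^*$ be the largest noise value among its spikes, and put
$$W_i=\sum_{l>t-x_i}Z_l,\qquad\zeta_i=(b_i+Z_i^*)^2-(b_i+z_0)^2,\qquad D_{ij}=x_i(\mu_i-\mu_j)^2.$$
At a spike $\tau$ of site $i$ we make three replacements in $\Phi$.

- Replacing $S_{\tau-1}^2/(\tau-1)$ by $S_t^2/t$ causes an error $O(\beta t^{-1/4})$.
- Replacing $\tau$ by $t-x_i$ in the last two terms causes an error $O(\beta t^{-1/16})$.
- Replacing $y_\tau$ by $b_i+Z_\tau$ causes an error $O(\beta Nt^{-1/8})$.

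All three errors are $o(1)$. Since $S_t-S_{t-x_i}=x_i\mu_i+W_i$, the best spike of site $i$ has score
$$0.1\beta+S_t^2/t-D_{ij}+2\mu_jW_i+\zeta_i+o(1),\tag{14}$$
uniformly in $i$ and $j$.

With probability at least $1-1/e$ we have $Z_j^*\ge z_0$, and so $\zeta_j\ge0$. Since $2\mu_j|W_j|\le12\alpha$, site $j$ then beats every time that is not a spike.

We will see that $D_{ij}\ge1$ for $i\ne j$. By (14), site $i$ can then match site $j$ only if $2\mu_j(W_i-W_j)\ge D_{ij}/3$ or $\zeta_i\ge D_{ij}/3$. On $\Omega'$ we have $\zeta_i\le3\sqrt\beta\,(Z_i^*-z_0)_+$. Also, for $v\ge0$,
$$P(Z_i^*\ge z_0+v)\le n_0P(Z_1\ge z_0+v)\le e^{-z_0v}.$$
So the probability that $\Omega'$ and one of these two events occur is at most
$$\exp\left(-\frac{D_{ij}^2}{72\mu_j^2|x_i-x_j|}\right)+\exp\left(-\frac{z_0D_{ij}}{9\sqrt\beta}\right).\tag{15}$$

*Summing over sites.* Suppose $i$ has the same scale as $j$, with highest differing digit $k$. There are $2^k$ such sites. By (13),
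$$D_{ij}\ge\frac{\alpha}{4N^2}\left(\frac94\right)^k,\qquad\mu_j^2|x_i-x_j|\le\frac{6\alpha4^k}{N^2}.$$
Since $\alpha/N^2\ge\lambda\sqrt{\beta/\log t}\ge\lambda$, both exponents in (15) are at most $-c\lambda(81/64)^k$. For large $\lambda$, the sum of (15) over all sites of this scale is at most $0.1$.

Suppose instead that $i$ has scale $L'$ and $j$ has scale $L\ne L'$. With $\omega=\max(1,L'/L)$, we have $D_{ij}\ge\alpha\omega/4$ and $\mu_j^2|x_i-x_j|\le6\alpha\omega$. Hence (15) is at most $2t^{-c}$. There are $O(\log^2t)$ sites, so these terms sum to $o(1)$.

Thus, with probability at least $1-1/e-0.1-o(1)\ge1/2$, all maximisers of $V_{\mu_j}$ lie in site $j$. There are at least $cN\log t$ sites, and the result follows. ∎

### 5.3 Signals with a Slowly Varying Mean

Write $\Theta(s)=\sum_{i\le s}\theta_i$.

**Lemma 5.2.** *Assume (10), and let $\theta$ be gentle. Let $s_0\in[0,t]$ be an integer, and let $1\le\rho\le t^{0.6}$ and $\nu<0$. Suppose that $\nu^2t\ge2\beta$, that $\max_{s\le t}|\Theta(s)|\le t/(4\sqrt\rho)$, and that*
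$$\Theta(s)-\nu s\le\Theta(s_0)-\nu s_0-\frac{5|s-s_0|}{\sqrt\rho}\qquad(0\le s\le t,\ |s-s_0|\ge\rho).\tag{16}$$
*Then with probability at least $1/2$, $R_t$ has a member at distance less than $\rho$ from $s_0$.*

**Proof.** Work on $\Omega'$, and let $\tau$ be any maximiser of $V_\mu$, where $\mu=2\nu$. If $\tau<t/2$, then Lemma 4.1(a) and (11) give $\mu^2t\le5\beta$, a contradiction. So $\tau\ge t/2$.

The parent of $\tau$ is $0$, and its level is $m=S_\tau/\tau$. By (11) we have $m>\mu$. The bounds on $\Theta$ and on the noise give $|m|\le1/\sqrt\rho$. By Lemma 4.1(c), $\tau$ maximises $S_s-(\nu+m/2)s$ over $[0,t]$.

The inequality of Hájek and Rényi (1955) gives, for $v>0$,
$$P\Big(\sup_{k\ge\rho}\frac{|Z_1+\dots+Z_k|}k>v\Big)\le\frac{2}{\rho v^2}.$$
Apply it on each side of $s_0$ with $v=4/\sqrt\rho$. With probability at least $3/4$, the sum of the noise between $s_0$ and $s$ is at most $4|s-s_0|/\sqrt\rho$ in absolute value whenever $|s-s_0|\ge\rho$. By (16), every such $s$ is then strictly worse than $s_0$. ∎

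**Proof of Theorem 3.1(b).** If $\beta\le\log^3t$, then $\beta^{1/3}\le(\beta\log t)^{1/4}$ and Proposition 5.1 gives the result. Otherwise it suffices to find a signal with $E|R_t|\ge c\beta^{1/3}\log t$.

Put $X=t^{0.6}$ and
$$\Theta(s)=\sqrt{\alpha\min(t-s,X)}-\sqrt{\alpha X}.$$
This signal is gentle and $\Theta$ is concave. Let $L$ be a power of two in $[t^{0.4},X/4]$, and put $\rho=50L\alpha^{-1/3}$, so that $1\le\rho\le L/2$. Take $s_0$ with $t-s_0\in[L,2L]$, and let $\nu=\Theta'(s_0)$.

Within distance $\rho$ of $s_0$ we have $\Theta''\le-\sqrt\alpha L^{-3/2}/32$. So at distance $\rho$, the function $\Theta(s)-\nu s$ has fallen by at least $\sqrt\alpha L^{-3/2}\rho^2/64\ge5\sqrt\rho$. Concavity now gives (16). The other hypotheses of Lemma 5.2 hold because $\nu^2t\ge\alpha t/(8L)$ and $\sqrt{\alpha X\rho}\le8t^{14/15}$.

Each scale $L$ provides $c\alpha^{1/3}$ disjoint windows inside $(t-2L,t-L)$, and there are at least $c\log t$ scales. ∎

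### 5.4 Total Running Time

**Proof of the lower bound in Theorem 3.2.** Put $T=\min(n,\lfloor e^\alpha\rfloor)$, so that $\log T\ge c_b\log n$. By Section 5.1, it suffices to construct one stretch of length $T$ and repeat it $\lfloor n/T\rfloor$ times.

Let $L$ run over the powers of $\lceil\beta^2\rceil$ in $[T^{1/4},T^{1/2}]$. There are at least $c_b\log n/\log\log n$ of them. With $\{v\}$ denoting the fractional part, put $\phi(v)=\{v\}(1-\{v\})$ and
$$\Theta^0(s)=\sum_L\sqrt{\alpha L}\,\phi(s/L).$$
Let $\Theta$ be the linear interpolant of $\Theta^0$ on the multiples of $\lfloor T^{1/8}\rfloor$. The whole signal then has $O(nT^{-1/8})$ changes.

Over $\ell$ steps, $\Theta^0$ changes by at most $\sqrt\alpha\sum_L\min(\sqrt L,\ell/\sqrt L)\le4\sqrt{\alpha\ell}$. So the signal is gentle, and $|\Theta-\Theta^0|\le C\sqrt\alpha\,T^{1/16}$.

Fix $t\in[T/2,T]$ and a scale $L$ with $\{t/L\}\ge3/4$. Take $s_0$ in the same period of length $L$ as $t$, with $\{s_0/L\}\in[0.6,0.7]$. Put
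$$\nu=\sqrt{\alpha/L}\,\phi'(s_0/L),\qquad\rho=4L\alpha^{-1/3}.$$

Consider how far $\sqrt{\alpha L}\,\phi(s/L)-\nu s$ lies below its value at $s_0$. In the current period the gap is $\sqrt\alpha L^{-3/2}(s-s_0)^2$. In earlier periods it is at least $0.1\sqrt{\alpha/L}\,|s-s_0|$, because $\phi\le\phi(s_0/L)+0.04$, $\phi'(s_0/L)\le-0.2$ and $s_0-s\ge0.6L$. In both cases the gap is at least $8|s-s_0|/\sqrt\rho$ when $|s-s_0|\ge\rho$.

The larger scales have total Lipschitz constant at most $2\sqrt{\alpha/L}/\beta=o(1/\sqrt\rho)$. The smaller scales have total amplitude at most $\sqrt{\alpha L}/\beta=o(\sqrt\rho)$, and the interpolation error is also $o(\sqrt\rho)$. So (16) holds. The other hypotheses of Lemma 5.2 follow from $T^{1/4}\le L\le T^{1/2}$ and $\beta=O_b(\log T)$.

This scale therefore provides $c\alpha^{1/3}$ disjoint windows, each containing a member of $R_t$ with probability at least $1/2$. Windows from different scales are disjoint, as they lie at distance between $0.04L$ and $L/2$ from $t$. Each scale has $\{t/L\}\ge3/4$ for at least a fifth of the times $t\in[T/2,T]$. Hence
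$$\sum_{t\le T}E|R_t|\ge c_b\,T\beta^{1/3}\frac{\log n}{\log\log n},$$
as required. ∎

## 6 Discussion

We have found the exact order of the expected number of candidates that functional pruning keeps under the least favourable signal. For penalties up to order $\log t$ it is $\beta^{3/2}$, against a number exponential in $\beta$ for inequality based pruning. This supports the empirical finding that FPOP is fast whatever the number of changes. It also shows that logarithmic growth is not a guarantee that holds for all signals. Our constants have not been optimised, and the lower bounds are asymptotic statements rather than predictions for typical data.

Theorem 3.1 is sharp for the expected storage and cost at a given step, but Theorem 3.2 leaves a gap for the total running time. The signal in Proposition 5.1 is tailored to a single time $t$. We have not determined the exponent of $\log n$ in the total, which lies between $4/3$ and $3/2$.

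Finally, the inclusion proved by Maidstone et al. (2014) holds for general costs and for the constrained problem. Our bounds concern the penalised problem with quadratic cost and Gaussian noise. Extending them to other costs would need analogues of Lemmas 4.2 and 4.3.
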